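\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\du}{\dot u_0}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Solutions vanishing on the Simons cone]{Sharp growth of the Morse
index for solutions of bistable diffusion equations vanishing on the Simons
cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded solutions of $-\Delta u=f(u)$ in $\R^{2m}$ which vanish
on the Simons cone, with $f$ odd and bistable. Cabr\'e and Terra showed that
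they all have infinite Morse index if $2m=4$ and $f$ is concave between its
nonnegative zeros.

We prove a dichotomy in every dimension $2m\ge4$, without concavity of $f$
and with no assumption on the sign, symmetry, or energy of the solution.
Either $u$ is, up to sign, the saddle-shaped solution, or its Morse index in
the ball of radius $R$ is at least $c(\log R)^{m+1/2}$ for all large $R$. For
the Allen-Cahn equation we show that this rate is attained in every dimension
$2m\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the instability of bounded solutions of the
bistable diffusion equation
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\R^n,\qquad n=2m\ge4,
\end{equation}
whose model is the Allen-Cahn equation
\begin{equation}\label{AC}
-\Delta u=u-u^3\quad\text{in }\R^n .
\end{equation}
For $x=(x^1,x^2)\in\R^m\times\R^m$ we write $s=|x^1|$, $t=|x^2|$, $r=|x|$, and
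$$
y=\frac{s+t}{\sqrt2},\qquad z=\frac{s-t}{\sqrt2}.
$$
The solutions that we consider vanish on the Simons cone $\Cc=\{s=t\}$, the
boundary of $\Oo=\{s>t\}$. The function $z$ is the signed distance to $\Cc$.
Cabr\'e and Terra \cite{CT1} began the study of these solutions in connection
with a conjecture of De Giorgi. The reason is that $\Cc$ always has zero mean
curvature, but minimizes area only when $2m\ge8$.

We will use the following terminology.

\begin{definition}
Given a bounded solution $u$ of \eqref{eq}, let
$$
Q_u(\xi)=\int_{\R^n}\{|\nabla\xi|^2-f'(u)\xi^2\}\,dx .
$$
The \emph{Morse index} $\ind(u,\Omega)$ of $u$ in an open set $\Omega$ is the
supremum of the dimensions of the subspaces of $C^1_c(\Omega)$ on which $Q_u$
is negative definite. The solution is \emph{stable} in $\Omega$ if
$\ind(u,\Omega)=0$, and \emph{unstable} in $\Omega$ otherwise.
\end{definition}

\begin{definition}[\cite{CT1}]
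A bounded solution of \eqref{eq} is a \emph{saddle-shaped solution}, or saddle
solution, if it depends only on $s$ and $t$, is positive in $\Oo$, and
satisfies $u(s,t)=-u(t,s)$.
\end{definition}

Let $f\in C^1(\R)$, $M>0$, and $G(v)=\int_v^Mf$. Our standing hypotheses are:
\begin{gather}
f\text{ is odd, and }G\ge0\text{ in }\R;\label{H1}\\
f>0\text{ in }(0,M),\text{ and }f'(0)>0>f'(M);\label{H2}\\
f'(v)-Kv\text{ is nonincreasing in }(0,M)\text{ for some }K\ge0.\label{H3}
\end{gather}
Condition \eqref{H3} holds for every $f\in C^2$. The nonlinearities in the
instability theorem of \cite{CT1} satisfy \eqref{H1} and are concave and not
identically zero in $(0,M)$. Hence they satisfy \eqref{H2}, and \eqref{H3}
with $K=0$.

Saddle solutions exist by \cite[Theorem 1.3]{CT1}. Cabr\'e \cite{C} proved
their uniqueness when $f''<0$ in $(0,M)$. We first need the following
extension, in which the solution is a priori allowed to change sign in $\Oo$.

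\begin{theorem}\label{uniq}
Assume \eqref{H1}--\eqref{H3} and $2m\ge4$. Then \eqref{eq} has exactly one
saddle solution $U$. Moreover, if a bounded solution $u$ vanishes on $\Cc$ and
$\inf_{\{|z|\ge L\}}|u|>0$ for some $L$, then $u=\pm U$.
\end{theorem}

The main theorem of \cite{CT1} states that, for concave $f$, every bounded
solution in $\R^4$ vanishing on $\Cc$ is unstable outside of every compact
set, and thus has infinite Morse index. As it stands, this is false for
\eqref{AC} when $2m\ge8$, because $U$ is then stable. Our main result shows
that $\pm U$ are the only possible exceptions in any dimension. It also gives
a rate for the growth of the index.

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H3} and $2m\ge4$. There is a constant $c>0$,
depending only on $m$ and $f$, with the following property. If $u$ is a
bounded solution of \eqref{eq} which vanishes on $\Cc$ and $u\neq\pm U$, then
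$$
\ind(u,B_R)\ge c\,(\log R)^{m+1/2}\qquad\text{for all $R$ large enough.}
$$
In addition, $u$ is unstable outside of every compact set.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{H1}--\eqref{H3}, and let $u$ be a bounded solution of \eqref{eq}
vanishing on $\Cc$.
\begin{enumerate}
\item[(a)] If $2m=4$ or $2m=6$, then $u$ is unstable outside of every compact
set and has infinite Morse index.
\item[(b)] If $2m\ge8$ and $u$ has finite Morse index, then $u=\pm U$.
\end{enumerate}
\end{corollary}

The rate in Theorem \ref{main} cannot be improved in any dimension.

\begin{theorem}\label{sharp}
For every $2m\ge4$, equation \eqref{AC} has a bounded solution $u\ne\pm U$
which vanishes on $\Cc$ and satisfies, for some constants $c,C>0$,
$$
c\,(\log R)^{m+1/2}\le\ind(u,B_R)\le C(\log R)^{m+1/2}
\qquad\text{for all $R$ large enough.}
$$
\end{theorem}

We prove optimality only for \eqref{AC}, and we do not compute the best
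constant $c$.

The proof of Theorem \ref{main} is organized around the restriction to $\Cc$
of the function $P=G(u)-|\nabla u|^2/2$. This function is nonnegative by an
estimate of Modica. The key ingredient is the following statement, in which
stability plays no role.

\begin{proposition}\label{rigid}
Assume \eqref{H1}--\eqref{H3}. There is $\varepsilon_0=\varepsilon_0(m,f)>0$
such that every bounded solution $u\ne\pm U$ of \eqref{eq} vanishing on $\Cc$
satisfies
$$
\Pp(R):=\int_{\Cc\cap B_R}P\,r^{3-n}>\varepsilon_0(\log R)^2
\qquad\text{for all $R$ large enough.}
$$
\end{proposition}

Let us explain informally where the exponent comes from. A solution other than
$\pm U$ has a second transition layer. The curvature of $\Cc$ pulls this layer
towards the cone with a force of order $h/r^2$, where $h$ is its height. This
pull is balanced by the interaction with the layer lying on $\Cc$, which is
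measured by $P$ and is exponentially small in $h$. Thus $h\sim\log r$ and
$P\sim r^{-2}\log r$. The second variation behaves like $-\Delta_\Cc-cP$ on the
cone. By Weyl's law, the $j$-th dyadic annulus should then contribute
$j^{(n-1)/2}$ negative directions, and these add up to $(\log R)^{(n+1)/2}$.
For a general solution no such description of the layers is available, and the
proof of Theorem \ref{main} uses integral identities instead.

In section 2 we discuss earlier work and collect some tools. Theorem
\ref{uniq} is proved in section 3. In section 4 we bound $\Pp(R)$ in terms of
the Morse index. Section 5 contains the proofs of Proposition \ref{rigid},
Theorem \ref{main}, and Corollary \ref{cor}. Theorem \ref{sharp} is proved in
section 6.

\section{Saddle solutions, finite Morse index, and Modica's estimates}

After \cite{CT1}, Cabr\'e and Terra \cite{CT2} proved instability in $\R^6$ for
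concave $f$, under the additional assumption $u>0$ in $\Oo$. For \eqref{AC},
the stability of $U$ is due to Cabr\'e \cite{C} when $2m\ge14$, and to Liu,
Wang, and Wei \cite{LWW} when $2m=8,10,12$. Lee and Sarnataro \cite{LS} have
recently shown that $U$ is a global minimizer for $2m\ge8$. They also prove
that it is unique, up to sign, among minimizers whose nodal set approaches
$\Cc$ fast enough.

General solutions of finite index are now well understood in low dimensions.
Stable solutions are one-dimensional for $n\le7$; see \cite{OA} for \eqref{AC}
and \cite{GJ} for smooth double-well potentials. For such potentials, finite
index implies that the energy in $B_R$ is $O(R^{n-1})$ in every dimension
\cite{GJ}, and the multiplicity of blow-downs is studied in the sequel
\cite{GJ2}. Under this energy bound, finite index solutions of \eqref{AC} are
one-dimensional for $n=4$ \cite{FS} and for $4\le n\le7$ \cite{LL}. Thus
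Corollary \ref{cor}(a) is not new for \eqref{AC}. These theorems give no growth
rate when the index is infinite, and we do not use them.

Solutions with several layers at logarithmic distance from a Lawson cone were
built for $n\ge8$ by Agudelo, Kowalczyk, and Rizzi \cite{AKR}. Agudelo and Rizzi
\cite{AR} obtained such solutions with any number of layers and with infinite
Morse index. These works are the closest to Theorem \ref{sharp}, and our
equation \eqref{toda} is a case of their Jacobi-Toda system. They proceed by
gluing, while our existence proof is topological. The principle that stability
limits the interaction between layers comes from Wang and Wei \cite{WW} and
Chodosh and Mantoulidis \cite{CM}.

We now fix notation. From here on, $u$ is a bounded solution of \eqref{eq}
vanishing on $\Cc$. Let $u_0:\R\to(-M,M)$ be the odd increasing solution of
$-\ddot u_0=f(u_0)$; it satisfies $\du^2=2G(u_0)$. Set
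$$
\kappa=\sqrt{-f'(M)},\qquad\sigma=\int_\R\du^2,\qquad
\Theta_0=\sigma|\Cc\cap B_1| .
$$
Note that $-\ddot u_0/\du\to\kappa$ at $+\infty$. By
\cite[Proposition 1.5]{CT1},
\begin{equation}\label{bound}
|u|\le u_0(|z|)\ \text{ in }\R^n,\quad\text{and $u_0(z)$ is a supersolution in
}\Oo .
\end{equation}
In particular $|\nabla u|+|D^2u|\le C(m,f)$. Modica's gradient bound
\cite{M1,CGS} asserts that $P\ge0$ for every bounded entire solution when
$G\ge0$.

The energy density and the stress-energy tensor are
$$
E=E(u)=\tfrac12|\nabla u|^2+G(u)=|\nabla u|^2+P,\qquad
T=E\,\mathrm{Id}-\nabla u\otimes\nabla u .
$$
We have $\dv T=0$ and $\tr T=(n-1)E+P=(n-2)E+2G(u)$. On $\Cc$, the normal is an
eigenvector of $T$ with eigenvalue $P$. Hence, for compactly supported
Lipschitz vector fields $X$,
\begin{equation}\label{stress}
\int_\Oo T:\nabla X=-\int_\Cc P\,X\cdot\nabla z .
\end{equation}
We also have $\int_{B_\rho}\tr T=\rho\int_{\partial B_\rho}(E-u_r^2)$. For
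$\Theta(x,\rho)=\rho^{1-n}\int_{B_\rho(x)}E$, this gives Modica's monotonicity
formula \cite{M2},
\begin{equation}\label{mon}
\partial_\rho\Theta(0,\rho)=\rho^{-n}\int_{B_\rho}P
+\rho^{1-n}\int_{\partial B_\rho}u_r^2\ge0,
\end{equation}
and likewise at any other center. Consequently,
\begin{equation}\label{dens}
|u(x)|\le M-\delta\quad\Longrightarrow\quad\Theta(x,\rho)\ge c_\delta>0
\ \text{ for all }\rho\ge1 .
\end{equation}

A point $x$ with $|z|<y$ has a unique nearest point $p=p(x)$ on $\Cc$, and
$|p|=y$. In the coordinates $(p,z)$,
$$
dx=J\,dz\,dp,\qquad J=\Big(1-\frac{z^2}{y^2}\Big)^{m-1},\qquad
\Delta z=-\frac{(n-2)z}{y^2-z^2}.
$$
We write $\nabla'u=\nabla u-u_z\nabla z$ and
$T_{zz}=E-u_z^2=P+|\nabla'u|^2$.

On a normal segment we have $\int_0^LE\,dz\ge\sigma/2-o(1)$ as $L\to\infty$,
uniformly. Indeed, either $G(u)\ge\sigma/L$ on the whole segment, or $|u|$
travels from $0$ to $M-o(1)$ and we use $E\ge\sqrt{2G(u)}\,|u_z|$. Integrating
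in $p$, we get
\begin{equation}\label{wall}
\int_{\Omega\cap\{0<\pm z<\log\rho,\ y>\sqrt\rho\}}E\ \ge\
\frac\sigma2|\Cc\cap\Omega|-o(\rho^{n-1})\qquad\text{as }\rho\to\infty .
\end{equation}
Here $\Omega$ may be $B_\rho$, a ball $B_\rho(p)$ with $p\in\Cc$ and
$\rho\le|p|/2$, or $B_\rho$ minus a smaller ball of this second kind.

\section{Uniqueness of saddle solution in $\R^{2m}$}

Steps 1 and 2 below adapt arguments of \cite{CT2}. Step 3 subtracts the
Pohozaev identities of two solutions. A difference of two stress-energy tensors
is also used, in another way, in \cite{LS}.

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $\mathcal S$ be the set of solutions of $-\Delta v=f(v)$ in $\Oo$ such that
$|v|\le u_0(z)$ and $\inf_{\{z\ge L\}}v>0$ for some $L$. These functions are
Lipschitz, by interior estimates in balls of radius $\min\{1,z\}/2$.

Saddle solutions belong to $\mathcal S$. Indeed, since $f'(0)>0$, all small
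multiples of the first Dirichlet eigenfunction of a large ball are strict
subsolutions. By sweeping, they lie below any solution which is positive in the
closed ball.

It suffices to show that $\mathcal S$ has only one element. For then, since
$\{z\ge L\}$ is connected, the solution $u$ in the statement equals $\pm U$ on
each side of $\Cc$. The two signs agree because $u\in C^1$ and, by Hopf's
lemma, $U_z>0$ on $\Cc\setminus\{0\}$.

\smallskip\noindent\emph{Step 1. Every $v\in\mathcal S$ satisfies}
\begin{equation}\label{asym}
|v-u_0(z)|+|\nabla(v-u_0(z))|\to0\qquad\text{as }|x|\to\infty .
\end{equation}
A limit of translates along which $z\to\infty$ is an entire solution with
values in some $[c,M]$, $c>0$. Its infimum $\mu$ satisfies $f(\mu)\le0$, so the
limit is identically $M$. Thus $v\to M$ uniformly as $z\to\infty$, and
exponentially since $f'(M)<0$.

Now take a limit of translates going to infinity along $\Cc$. After a rotation
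and an odd reflection, it is an entire solution with values in $[-M,M]$ which
tends to $\pm M$ uniformly as $x_n\to\pm\infty$. Such a solution is an
increasing function of $x_n$ alone, by \cite[Theorem 1]{BHM}. Hence it is
$u_0(x_n)$, and \eqref{asym} follows.

\smallskip\noindent\emph{Step 2. The maximal solution minimizes the energy in
$\Oo$.}
Monotone iteration from the supersolution $u_0(z)$ gives a solution
$\bar u\le u_0(z)$ in $\Oo$ which lies above every bounded subsolution not
exceeding $u_0(z)$. In particular $|v|\le\bar u$ for all $v\in\mathcal S$. Thus
$\bar u>0$ and $\bar u\in\mathcal S$.

The function $\bar u_\lambda(x)=\bar u(\lambda x)$ satisfies
$-\Delta\bar u_\lambda=\lambda^2f(\bar u_\lambda)$. It is a strict subsolution
for $\lambda<1$ and a strict supersolution for $\lambda>1$. By maximality
$\bar u_\lambda<\bar u$ for $\lambda<1$, and therefore $\bar u_\lambda>\bar u$
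for $\lambda>1$.

Let $\Omega\Subset\Oo$ be smooth. By truncation and the strong maximum
principle, the energy in $\Omega$ with boundary values $\bar u$ has a minimizer
$w$ with $0<w<M$ in $\overline\Omega$. On $\overline\Omega$ we have
$\bar u_\lambda\to0$ as $\lambda\to0$, and $\bar u_\lambda\to M$ as
$\lambda\to\infty$. Let $\lambda$ move towards $1$ from either end. A first
contact with $w$ at some $\lambda\ne1$ can occur neither inside $\Omega$ nor on
$\partial\Omega$. Hence $w=\bar u$.

\smallskip\noindent\emph{Step 3.}
Let $v\in\mathcal S$ and $\psi=\bar u-v$. Then $\psi=0$ on $\Cc$ and
$\Delta\psi+c(x)\psi=0$, where $c-f'(u_0(z))\to0$ at infinity by \eqref{asym}.

The bottom of the spectrum of $-\partial_z^2-f'(u_0)$ on $\R$ is the isolated
simple eigenvalue $0$, with even eigenfunction $\du$. So this operator is
coercive on $H^1_0(0,\infty)$. We use this in $\{z<2L\}$, where $J\to1$ at
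infinity, and we use $-c\ge\kappa^2/2$ in $\{z>L\}$. For $L$ and then $R_1$
large, a partition of unity in $z$ gives $c_0>0$ such that
$$
\int\{|\nabla\xi|^2-c\,\xi^2\}\ge c_0\int\xi^2\qquad\text{for }
\xi\in H^1_0(\Oo\setminus\overline B_{R_1}).
$$
Take $\xi=\psi\chi\exp(\varepsilon\min\{r,2j-r\})$, where $\chi$ cuts off
$B_{R_1}$ and $\varepsilon$ is small, and let $j\to\infty$. It follows that
$e^{\varepsilon r}\psi\in L^2(\Oo)$. By the equation, the same holds for
$e^{\varepsilon r}\nabla\psi$. In particular $\psi\in W^{1,1}(\Oo)$.

We apply \eqref{stress} to $v$ and to $\bar u$ with $X=\eta(r/R)\,x$, where
$\eta$ is a cut-off. This field is tangent to $\Cc$. Subtracting and letting
$R\to\infty$,
$$
(n-2)\int_\Oo\{E(v)-E(\bar u)\}+2\int_\Oo\{G(v)-G(\bar u)\}=0 .
$$
The first integral is nonnegative by Step 2, after cutting off $\psi$ near
$\Cc$ and near infinity. The second integrand is nonnegative, because
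$|v|\le\bar u$ and $G$ is even and strictly decreasing in $[0,M]$. Hence
$|v|=\bar u$. Since $\Oo$ is connected, $v=\bar u$.
\end{proof}

\section{Integral estimate on the Simons cone}

In this section we bound the integral of $P$ over $\Cc$ by the Morse index.
Here and in section 5, constants depend only on $m$, $f$, and the auxiliary
parameters of each argument. They never depend on $u$ or on the radii.

\begin{lemma}\label{harnack}
There is $K_1\ge1$ with the following property. Let $p\in\Cc$ with $|p|$ large,
choose the sign so that $\pm u_z(p)\ge0$, and let $w=u_0(z)\mp u$. Then
$$
(w+|\nabla w|)(p,z)\le Ce^{K_1z}\{P(p)+|p|^{-2}\}\qquad
\text{for }0\le z\le|p|/4 .
$$
\end{lemma}

\begin{proof}
By \eqref{bound}, $w\ge0$ in $\Oo$ and $w=0$ on $\Cc$. Near the segment we have
$\Delta w+c(x)w=\du\Delta z=O(|p|^{-2})$, with $c$ bounded. In balls of a small
fixed radius, the zeroth order term is removed by dividing by a positive
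solution of the homogeneous equation. The boundary Harnack inequality with
right-hand side (see \cite{Si}) then gives
$\sup w/z\le C(\inf w/z+|p|^{-2})$ in a fixed half-ball at $p$. Moreover,
$$
\inf w/z\le w_z(p)=\du(0)-|u_z(p)|\le2P(p)/\du(0).
$$
A chain of interior Harnack inequalities along the segment, followed by
gradient estimates, completes the proof.
\end{proof}

Let $p_0\in\Cc$, and let $\rho\le|p_0|/10$ be large. Fix a cut-off
$\eta=\eta_1(p)\eta_2(z)$ with values in $[0,1]$ and
$|D^j\eta|\le C\rho^{-j}$ for $j=1,2$. We take $\eta_1=1$ in $B_\rho(p_0)$ with
support in $B_{2\rho}(p_0)$, and $\eta_2=1$ in $[-\rho/2,\rho/2]$, even, with
support in $(-\rho,\rho)$. Both $\eta_z$ and $\Delta z$ are $O(|z|/\rho^2)$ on
the support of $\eta$. In the next three lemmas, integrals are restricted to
this support, and
$$
I=\int_\Cc P\eta^2 .
$$

\begin{lemma}\label{growth}
For every $\kappa'>\kappa$,
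$$
\int_\Oo(u_0(z)-|u|)\,e^{-\kappa'z}\eta^2\le C(I+\rho^{n-3}).
$$
\end{lemma}

\begin{proof}
Fix $\kappa_1\in(\kappa,\kappa')$, and then $\delta$ and $L$ such that
$-f'\le\kappa_1^2$ in $[M-2\delta,M]$ and $u_0(L)\ge M-\delta$. Let
$v=\min\{u_0(z)-|u|,\delta\}$, which is comparable to $u_0(z)-|u|$. Kato's
inequality and \eqref{bound} give $\Delta(u_0(z)-|u|)\le f(|u|)-f(u_0)$ in
$\Oo$. Hence $\Delta v\le\kappa_1^2v$ weakly in $\{z>L\}$.

We test this with $a(z)\eta^2$, where $a\ge0$ is smooth, $a=0$ for $z\le L$,
and $a=e^{-\kappa'z}$ for $z\ge L+1$. The result is
$$
(\kappa'^2-\kappa_1^2)\int_{\{z>L+1\}}ve^{-\kappa'z}\eta^2
\le C\int_{\{0<z<L+1\}}v\eta^2+C\rho^{n-3}.
$$
The last integral is at most $C(I+\rho^{n-3})$, by Lemma \ref{harnack}.
\end{proof}

\begin{lemma}\label{poh}
Let $0<\varepsilon\le1$, and let $a$ be Lipschitz with compact support in
$[0,\infty)$. Then
\begin{align}
\varepsilon\int_\Oo e^{-\varepsilon z}|\nabla'u|^2\eta^2
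&\le2I+C_\varepsilon\rho^{n-3},\label{tilt}\\
\Big|a(0)I+\int_\Oo a'(z)T_{zz}\eta^2\Big|
&\le\varepsilon I+C_{\varepsilon,a}\rho^{n-3}.\label{flux}
\end{align}
\end{lemma}

\begin{proof}
We use \eqref{stress} with $X=a(z)\eta^2\nabla z$, for any Lipschitz $a$. Note
that
$$
T(\nabla z,\nabla\eta^2)=T_{zz}(\eta^2)_z-u_z\nabla'u\cdot\nabla\eta^2,\qquad
T:D^2z=E\Delta z-D^2z(\nabla'u,\nabla'u).
$$
Therefore
$$
\Big|a(0)I+\int_\Oo a'T_{zz}\eta^2\Big|
\le C\int_\Oo|a|\Big\{\frac{|\nabla'u|\eta}{\rho}+\frac z{\rho^2}\Big\}.
$$
With $a=e^{-\varepsilon z}$, Young's inequality and $T_{zz}\ge|\nabla'u|^2$
give \eqref{tilt}. Then \eqref{flux} follows from Young's inequality and the
case $\varepsilon=1$ of \eqref{tilt}.
\end{proof}

Stability enters in the next lemma. It says that the points of $\Cc$ where $P$
is not small are negligible. Testing stability with the tilt is an idea that
goes back to Schoen and Simon \cite{SS}.

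\begin{lemma}\label{bad}
If $u$ is stable in $B_{4\rho}(p_0)$, then for all $\delta,\varepsilon>0$,
$$
\int_{\Cc\cap\{P>\delta\}}\eta^2\le\varepsilon I
+C_{\delta,\varepsilon}\rho^{n-3}.
$$
\end{lemma}

\begin{proof}
We claim that there is $\ell=\ell(\delta)$ such that
$\int_{\Oo\cap B_\ell(p)}|\nabla'u|^2\ge1/\ell$ whenever $\rho\ge\ell$,
$p\in\Cc\cap B_{2\rho}(p_0)$, and $P(p)>\delta$. Otherwise, a sequence of
counterexamples converges, after rigid motions, to a stable entire solution
which in $\{x_n\ge0\}$ is a function $v(x_n)$, with $v(0)=0$ and
$\dot v(0)^2/2\le G(0)-\delta$. By \eqref{H2}, either $v\equiv0$ or $v$ is
periodic and nonconstant. In the first case $f'(0)>0$. In the second, $\dot v$
solves the linearized equation and has infinitely many zeros. Thus, in both
cases, the one-dimensional second variation has a negative direction.
Multiplying it by a wide cut-off in the other variables contradicts stability.

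The lemma is trivial for $\rho\le\ell$. For $\rho\ge\ell$, the claim and
Fubini's theorem give
\begin{equation}\label{bad1}
\int_{\Cc\cap\{P>\delta\}}\eta^2\le
C_\ell\int_{\{0<z<\ell\}}|\nabla'u|^2\eta^2+C_\ell\rho^{n-3}.
\end{equation}

By stability, $\Delta\varphi+f'(u)\varphi=0$ has a positive solution in
$B_{7\rho/2}(p_0)$. Harnack's inequality gives $|\nabla\log\varphi|\le C$ in
$B_{3\rho}(p_0)$. So, for $\xi\in H^1_0(\Oo\cap B_{3\rho}(p_0))$, Gronwall's
lemma on normal segments yields
$$
\int_{\{0<z<\ell\}}\xi^2\le C_\ell\int|\nabla\xi-\xi\nabla\log\varphi|^2
=C_\ell\,Q_u(\xi).
$$
Each Cartesian component $v_i$ of $\nabla'u$ vanishes on $\Cc$ and satisfies
$\Delta v_i+f'(u)v_i=O(1/\rho)$. We take $\xi=e^{-\gamma z/2}\eta v_i$ in
$\Oo$, with $0<\gamma\le1$. Integration by parts and Young's inequality give
$$
Q_u(\xi)\le\gamma^2\int_\Oo e^{-\gamma z}v_i^2\eta^2+C_\gamma\rho^{n-3}.
$$
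Summing in $i$ and using \eqref{tilt}, we bound the right-hand side of
\eqref{bad1} by $C_\ell\gamma I+C_{\ell,\gamma}\rho^{n-3}$. It remains to take
$\gamma$ small.
\end{proof}

We now use the test function $\du(z)\eta$ of \cite{CT1}. Without concavity, the
difference $f'(u)-f'(u_0(z))$ has no sign. We show that a weighted average of
it nevertheless controls $P$.

\begin{proposition}\label{stable}
If $p_0\in\Cc$, $0<\rho\le|p_0|/10$, and $u$ is stable in $B_{4\rho}(p_0)$,
then $\int_{\Cc\cap B_\rho(p_0)}P\le C\rho^{n-3}$.
\end{proposition}

\begin{proof}
Since $P$ is bounded, we may assume that $\rho$ is large. Let
$$
Z=\{f'(u)-f'(u_0(z))\}\,\du(z)^2 .
$$
From $Q_u(\du(z)\eta)\ge0$ and $\Delta\du(z)=-f'(u_0)\du+\ddot u_0\Delta z$ we
get $\int_{\R^n}Z\eta^2\le C\rho^{n-3}$. The two sides of $\Cc$ are exchanged
by $(x^1,x^2)\mapsto(x^2,x^1)$. So it is enough to prove that
\begin{equation}\label{goal}
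\int_\Oo Z\eta^2\ge\frac\kappa2I-C\rho^{n-3}.
\end{equation}

By \eqref{H3} we have $Z\ge-K(u_0-|u|)\du^2$ in $\Oo$, and
$\du^2\le Ce^{-7\kappa z/4}$. Lemma \ref{growth} with $\kappa'=3\kappa/2$ gives,
with $C$ independent of $L$,
\begin{equation}\label{tail}
\int_{\{z>L\}}Z\eta^2\ge-Ce^{-\kappa L/4}(I+\rho^{n-3}).
\end{equation}

Next, fix $L$, and consider a point $p$ at which $d=P(p)+|p|^{-2}$ is small.
Since $Z$ and $T_{zz}$ are even in $u$, we may assume $u_z(p)\ge0$. By Lemma
\ref{harnack}, $w=u_0-u$ and $\nabla w$ are $O(d)$ on the normal segment
$0\le z\le L$. Let $b=-\ddot u_0/\du$ and $W=w\du$, so that $b(0)=0$ and
$b'=f'(u_0)+b^2$. Linearizing,
$$
T_{zz}=\du w_z-\ddot u_0w+O(d^2)=W_z+2bW+O(d^2).
$$
It follows that $W(L)=\du(L)^2\int_0^LT_{zz}\du^{-2}\,dz+O(d^2)$, and that
$$
\int_0^Lb'T_{zz}\,dz=\int_0^Lf'(u_0)W_z\,dz+b(L)^2W(L)+O(d^2).
$$
On the other hand, $Z=(f(u)-f(u_0))_z\du+f'(u)w_z\du$. Integrating the first
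term by parts and using the uniform continuity of $f'$,
$$
\int_0^LZ\,dz=\int_0^Lf'(u_0)W_z\,dz-f'(u_0(L))W(L)+o(d).
$$
These three relations combine into
\begin{equation}\label{lin}
\int_0^LZ\,dz=\int_0^Lk\,T_{zz}\,dz+o(d),\qquad
k(z)=b'(z)-b'(L)\frac{\du(L)^2}{\du(z)^2}.
\end{equation}

As $L\to\infty$ we have $b(L)\to\kappa$, $b'(L)\to0$, and
$\du(L)^2\int_0^L\du^{-2}\to1/(2\kappa)$. Thus $\int_0^Lk\to\kappa$. We fix $L$
so that $\int_0^Lk\ge3\kappa/4$ and $Ce^{-\kappa L/4}\le\kappa/8$ in
\eqref{tail}. Then we fix $\delta$ so that the error in \eqref{lin} is at most
$\kappa d/24$ when $d\le2\delta$. Where $P(p)>\delta$, we only use that both
integrals in \eqref{lin} are bounded. Since $J=1+O(\rho^{-2})$ for $z\le L$, we
obtain
$$
\int_{\{0<z<L\}}Z\eta^2\ge\int_{\{0<z<L\}}kT_{zz}\eta^2-\frac{\kappa}{24}I
-C\int_{\Cc\cap\{P>\delta\}}\eta^2-C\rho^{n-3}.
$$
We apply \eqref{flux} with $a(z)=\int_{\min\{z,L\}}^Lk$, and also Lemma
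\ref{bad}, losing $\kappa I/24+C\rho^{n-3}$ each time. Together with
\eqref{tail}, this gives \eqref{goal}.
\end{proof}

The passage from stable balls to the index is a covering argument. It is in the
spirit of the lower bounds of Grigor'yan, Netrusov, and Yau \cite{GNY} for the
number of negative eigenvalues of a Schr\"odinger operator.

\begin{proposition}\label{index}
Let $R\ge1$ and $k=\ind(u,\{R/2<r<4R\})$. Then
$$
\int_{\Cc\cap\{R\le r\le2R\}}P\,r^{3-n}\le C(1+k)^{2/(n-1)} .
$$
\end{proposition}

\begin{proof}
Let $A_{-1}=\Cc\cap\{R\le r\le2R\}$. For $j\ge0$, let
$\rho_j=2^{-j}(1+k)^{-1/(n-1)}R/10$, and let $A_j$ be the set of $p\in A_{-1}$
such that $u$ is unstable in $B_{4\rho_j}(p)$. These sets decrease. They are
empty for large $j$, since $u$ is stable in small balls.

An $8\rho_j$-separated subset of $A_j$ has at most $k$ points, because it
provides negative directions with disjoint supports. Hence, for $j\ge1$, the
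set $A_{j-1}\setminus A_j$ is covered by $C(1+k)$ balls of radius $\rho_j$
centered in it. The same holds for $j=0$, by the choice of $\rho_0$.
Proposition \ref{stable} applies to each of these balls. Since $n\ge4$,
\[
\int_{A_{-1}}P\le C(1+k)\sum_{j\ge0}\rho_j^{n-3}
\le C(1+k)^{2/(n-1)}R^{n-3}.\qedhere
\]
\end{proof}

\section{Growth of the Morse index in dimensions $2m\ge4$}

Proposition \ref{rigid} will follow from a weighted monotonicity formula in
$\Oo$. At small radii the weight sees all of $\Oo$. At radius $R$ it sees only
a strip of width $H$ along the cone, where Lemma \ref{harnack} describes the
solution.

Given $R,H>0$, we define in $\Oo$
\begin{gather*}
\Phi=s^2-t^2,\qquad\omega=\Phi/r^2\in(0,1],\qquad
\Lambda(r)=2+\frac{3r}{H}\Big(\frac rR\Big)^{1/4},\\
q=\Lambda\omega,\qquad F=(1-q/3)_+^3,\qquad b(r)=2-r\Lambda'/\Lambda .
\end{gather*}
Then $3/4\le b\le2$ and $0\le-rb'=(2-b)(b-3/4)\le1/2$. For a hyperplane $S$ with
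orthogonal projection $\Pi_S$, we write $\nabla^S=\Pi_S\nabla$,
$\dv_SX=\Pi_S:\nabla X$, and $\Delta_S=\Pi_S:D^2$.

\begin{lemma}\label{weight}
For every hyperplane $S$,
$$
\Delta_SF+\frac{2(b-1)}r\nabla^Sr\cdot\nabla^SF\ge0\qquad\text{in }\Oo .
$$
\end{lemma}

\begin{proof}
Let $x^*=(x^1,-x^2)=\nabla\Phi/2$. Write the unit normal to $S$ as
$\nu=\ell x^*/r+V$, with $V\perp x^*$. Then $|\nabla^S\Phi|^2=4r^2|V|^2$. Since
$\Phi$ is harmonic,
\begin{align*}
\Delta_S\Phi=-2\nu\cdot\nu^*&=-2\ell^2\omega-4\ell V\cdot x/r-2V\cdot V^*,\\
\tfrac2r\nabla^Sr\cdot\nabla^S\Phi&=4\omega|V|^2-4\ell V\cdot x/r .
\end{align*}
Using $\ell^2=1-|V|^2$ and $-V\cdot V^*\le|V|^2$, we find
$$
\Delta_S\Phi\le\frac2r\nabla^Sr\cdot\nabla^S\Phi-2\omega
+(1-\omega)\frac{|\nabla^S\Phi|^2}{2r^2}.
$$
Now $q=\lambda\Phi$ with $\lambda=\Lambda/r^2$ and $r\lambda'=-b\lambda$. Hence
\begin{gather*}
r^2\Delta_S\lambda=\lambda\{(b^2+2b-rb')|\nabla^Sr|^2-(n-1)b\},\\
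\lambda\nabla^S\Phi=\nabla^Sq+\frac{bq}r\nabla^Sr,\qquad
\frac\lambda2|\nabla^S\Phi|^2\le\frac{r^2}\Lambda|\nabla^Sq|^2
+b^2\omega q|\nabla^Sr|^2 .
\end{gather*}
We insert these in the product rule for $\Delta_S(\lambda\Phi)$ and use
$\omega(1-\omega)\le1/4$. This gives
\begin{multline*}
r^2\Delta_Sq+2(b-1)r\nabla^Sr\cdot\nabla^Sq\le\frac{r^2}{\Lambda}|\nabla^Sq|^2\\
+q\Big\{\Big(4b-\frac34b^2+\frac12\Big)|\nabla^Sr|^2-2-(n-1)b\Big\}.
\end{multline*}
As $n\ge4$, the expression in braces is at most $b-3b^2/4-3/2<0$. Finally,
$\Lambda\ge2$, and $\phi(q)=(1-q/3)_+^3$ satisfies $\phi''\ge-\phi'/2\ge0$ for
$q\ge0$. The chain rule concludes the proof.
\end{proof}

\begin{lemma}\label{wmon}
Let $\mu=E+P/(n-1)$ and $1\le\rho\le R$. Then
\begin{multline}\label{wm}
\frac{n-1}{\rho^{n-1}}\int_{\Oo\cap B_\rho}FE\le
\int_{\Oo\cap\{R<r<eR\}}F\mu\,r^{1-n}\\
+\frac{C}{\sqrt\rho}\{1+\Pp(eR)\}
+\frac CH\int_{\Cc\cap B_{eR}}P\Big(\frac rR\Big)^{1/4}r^{3-n}.
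\end{multline}
\end{lemma}

\begin{proof}
Let $A(r)=\min\{(r/\rho)^{n-1},\,1,\,(1-\log(r/R))_+\}$ and
$\beta=n-5+2b\ge1/2$. Define
$$
a(r)=\int_r^\infty A(\tau)\exp\Big(-\int_r^\tau\beta(\varsigma)
\frac{d\varsigma}\varsigma\Big)\frac{d\tau}\tau .
$$
Then $ra'=\beta a-A$, $0\le a\le C\min\{1,\sqrt{r/\rho}\}$, and $a=0$ for
$r\ge eR$. Consider the field
$$
X=Ar^{1-n}F\,x+a\,r^{3-n}\nabla F .
$$
By the equation for $a$ and Lemma \ref{weight},
\begin{align*}
\dv_SX&=F\dv_S(Ar^{1-n}x)
+ar^{3-n}\Big\{\Delta_SF+\frac{2(b-1)}r\nabla^Sr\cdot\nabla^SF\Big\}\\
&\ge Fr^{1-n}\{(n-1)A(1-|\nabla^Sr|^2)+rA'|\nabla^Sr|^2\}.
\end{align*}
The last expression equals $(n-1)\rho^{1-n}F$ for $r<\rho$. It is nonnegative
for $\rho<r<R$, and at least $-Fr^{1-n}$ for $R<r<eR$.

Since $P\ge0$, the tensor
$$
T=|\nabla u|^2\,\Pi_{(\nabla u)^\perp}+\frac P{n-1}\sum_{i=1}^n\Pi_{e_i^\perp}
$$
is a nonnegative combination of projections onto hyperplanes, with total weight
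$\mu\ge E$. Thus $T:\nabla X\ge\mu\min_S\dv_SX$.

We now apply \eqref{stress}. The singularity at the origin can be cut off,
because $X=O(r^{2-n})$ and $\nabla X=O(r^{1-n})$ there. On $\Cc$ we have
$-X\cdot\nabla z=2a\Lambda r^{2-n}$. Note that $a/r\le C/\sqrt\rho$ for
$r\ge1$, and $a\le C/\sqrt\rho$ for $r\le1$. So the two summands of $\Lambda$
produce the last two terms in \eqref{wm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Assume that $\Pp(e^\tau)\le\varepsilon_0\tau^2$ along a sequence
$\tau\to\infty$. We must show that $u=\pm U$ if $\varepsilon_0$ is small.

\smallskip\noindent\emph{Step 1. We claim that}
\begin{equation}\label{excess}
\Theta(0,\rho)\le\Theta_0+C\varepsilon_0\qquad\text{for all }\rho>0 .
\end{equation}
Integrating the last integral in \eqref{wm} with respect to
$\log R\in[\tau/2,\tau-1]$ gives at most $C\Pp(e^\tau)$. So we can choose $R$
in this range for which that integral is at most $C\varepsilon_0\tau$. We take
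$$
H=\tau/(2K_1),\qquad\rho=\tau^5 .
$$
The last two terms in \eqref{wm} are then bounded by $C\varepsilon_0+o(1)$.

For $r\ge R$ we have $q\ge3r\omega/H\ge3z/H$, so $F=0$ unless $z<H$. In this
strip, Lemma \ref{harnack} gives
$\mu\le\du(z)^2+Ce^{K_1z}\{P(p)+|p|^{-2}\}$. Moreover $F\le1$, $J\le1$, and
$r\ge|p|$. Hence the first term on the right of \eqref{wm} is at most
$$
\frac\sigma2\int_{\Cc\cap\{R-H<r<eR\}}r^{1-n}
+Ce^{K_1H}R^{-2}\{1+\Pp(e^\tau)\}=\frac{n-1}2\Theta_0+o(1).
$$
We have used that $e^{K_1H}R^{-2}\le e^{-\tau/2}$.

In $B_\rho$ we have $\Lambda=2+o(1)$. Therefore $F\ge1/64$ in $\Oo\cap B_\rho$,
and $F=1-o(1)$ in the thin set that appears in \eqref{wall}. Consequently
$$
\rho^{1-n}\int_{\Oo\cap B_\rho}FE\ge\frac1{64}\rho^{1-n}
\int_{\Oo\cap B_\rho}E+\frac{63}{64}\,\frac{\Theta_0}2-o(1).
$$
We deduce that
$\rho^{1-n}\int_{\Oo\cap B_\rho}E\le\Theta_0/2+C\varepsilon_0+o(1)$. The same
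holds on the other side of $\Cc$. Now \eqref{excess} follows from \eqref{mon}.

\smallskip\noindent\emph{Step 2.}
By Theorem \ref{uniq}, it remains to exclude a sequence of points $x_j$ with
$|u(x_j)|\le M/2$ and $d_j=|z(x_j)|\to\infty$. By \eqref{dens}, the ball
$B_{d_j/2}(x_j)$ would carry energy at least $c_1d_j^{n-1}$, with
$c_1=c_1(m,f)>0$. This ball is at distance $d_j/2$ from $\Cc$. Let $R_j=|x_j|$,
and let $\theta>0$ be small.

Suppose that $d_j\ge\theta R_j$ along a subsequence. Then \eqref{wall} gives
$\Theta(0,2R_j)\ge\Theta_0+c_1(\theta/2)^{n-1}-o(1)$. This contradicts
\eqref{excess} if $\varepsilon_0$ is small in terms of $\theta$.

Suppose instead that $d_j<\theta R_j$, and let $p_j=p(x_j)$. For
$\rho\le2\theta R_j$ we have
$\rho^{1-n}|\Cc\cap B_\rho(p_j)|=\alpha_n+O(\theta)$, where $\alpha_n$ is the
volume of the unit ball of $\R^{n-1}$. From \eqref{wall} in $B_{2d_j}(p_j)$,
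$$
\Theta(p_j,2d_j)\ge\sigma\alpha_n-C\theta+2^{1-n}c_1-o(1).
$$
From \eqref{excess}, and from \eqref{wall} in
$B_{2R_j}\setminus B_{2\theta R_j}(p_j)$,
$$
\Theta(p_j,2\theta R_j)\le\sigma\alpha_n+C\theta
+C\varepsilon_0\theta^{1-n}+o(1).
$$
We choose first $\theta$ and then $\varepsilon_0$ small, depending only on $m$
and $f$. The two inequalities then contradict the monotonicity of
$\Theta(p_j,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k_j=\ind(u,\{2^{j-1}<r<2^{j+2}\})$. Two of these annuli are disjoint if
their indices differ by at least $3$. Hence
$\sum_{0\le j<l}k_j\le3\ind(u,B_{2^{l+1}})$. For $l$ large, Propositions
\ref{rigid} and \ref{index} and Jensen's inequality give
$$
\varepsilon_0(l\log2)^2\le\Pp(2^l)\le C\sum_{0\le j<l}(1+k_j)^{\frac2{n-1}}
\le Cl\Big(1+\frac{3\ind(u,B_{2^{l+1}})}l\Big)^{\frac2{n-1}}.
$$
Therefore $\ind(u,B_{2^{l+1}})\ge c\,l^{(n+1)/2}$, which is the desired bound.
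The same inequalities show that $k_j\ne0$ for infinitely many $j$. So $u$ is
unstable outside of every compact set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Only the case $u=U$ of (a) is left, and we treat it with Hardy's inequality as
in \cite{CT1,CT2}. Each $U_{x_i}$ solves the linearized equation, so
$Q_U(\eta U_{x_i})=\int U_{x_i}^2|\nabla\eta|^2$. For $i\le m$ we have
$U_{x_i}=U_sx_i/s$. Summing over these $i$,
$$
Q_U(\eta U_s)=\int U_s^2\Big\{|\nabla\eta|^2-\frac{m-1}{s^2}\eta^2\Big\}.
$$
Take $\eta=\eta_0(r/R)$ with $\eta_0\in C_c^\infty(0,\infty)$. We use
\eqref{asym}, the exponential decay of $\nabla U$ and $D^2U$ in $|z|$, and the
identity $s^2=r^2/2$ on $\Cc$. As $R\to\infty$, we find that
$R^{3-n}Q_U(\eta U_s)$ tends to a positive multiple of
$$
\int_0^\infty\Big\{\dot\eta_0^2-\frac{n-2}{r^2}\eta_0^2\Big\}r^{n-2}dr .
$$
For $n=4$ and $n=6$, the number $n-2$ exceeds the optimal Hardy constant
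$(n-3)^2/4$. So this integral is negative for some $\eta_0$. After smoothing,
we obtain negative directions supported outside of any given compact set, and
hence infinitely many with disjoint supports.
\end{proof}

\section{Optimality of the rate in dimensions $2m\ge4$}

In this section $f(u)=u-u^3$, so that $M=1$, $\kappa=\sqrt2$, and
$u_0=\tanh(\cdot/\sqrt2)$. We set $N=n-2$. A function is called
\emph{symmetric} if it depends only on $(s,t)$ and is odd under $s\leftrightarrow t$.
We first find a symmetric solution with three layers. Then we determine the
distance between the layers, and finally we estimate the index.

\begin{lemma}\label{exist}
Equation \eqref{AC} has a symmetric solution $u\ne\pm U$ with $|u|\le1$ and
$\Theta(0,\rho)\le3\Theta_0$ for all $\rho$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Oo$, and let $R$ be large. For $a\in[0,\infty]$, consider the
symmetric function on $\partial B_R$ given by $\max\{-u_0(z),u_0(z-a)\}$ for
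$z\ge0$. This is a path from $u_0(z)$ to $-u_0(z)$. Together with its negative,
it forms a loop $g_\vartheta$, $\vartheta\in S^1$, with
$g_{-\vartheta}=-g_\vartheta$.

On $\partial B_R\cap\Oo$ write $z=R\sin\theta$. The area element is then
$$
|\Cc\cap\partial B_R|\,\frac{\cos^{m-1}2\theta}{\cos\theta}\,dz
\le|\Cc\cap\partial B_R|\,dz .
$$
So the energy of $g_\vartheta$ on the sphere is at most
$3\sigma|\Cc\cap\partial B_R|=3(n-1)\Theta_0R^{n-2}$. We smooth the loop by
running the heat flow of the sphere for a very short time. This preserves the
symmetries and adds at most $1$ to the energy.

Let $Y$ be the space of continuous symmetric functions on $\overline B_R$. Let
$\tilde f=f$ in $[-1,1]$ and $\tilde f=0$ elsewhere. For $v\in Y$, let
$\mathcal T(\vartheta,v)$ be the solution of $-\Delta w=\tilde f(v)$ with
boundary values $g_\vartheta$. The map $\mathcal T$ is odd and compact, with
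$\|\mathcal T\|<C_R$ for some $C_R$. Thus
$$
(\zeta,v)\mapsto\big((v(x_0),0),\ v-|\zeta|\,\mathcal T(\zeta/|\zeta|,v)\big)
$$
is an odd compact perturbation of the identity of $\R^2\times Y$, with range in
a proper closed subspace. It must vanish somewhere on the boundary of
$\{|\zeta|<1,\ \|v\|<C_R\}$. Otherwise its degree would be odd, by Borsuk's
theorem \cite[\S8]{De}, and its range would contain a neighborhood of $0$. At
such a zero we have $|\zeta|=1$. By the maximum principle we obtain a symmetric
solution $u_R$ of \eqref{AC} in $B_R$, with $|u_R|<1$, $u_R(x_0)=0$, and
boundary values in the loop. For this solution,
\begin{equation}\label{tr}
\int_{B_R}\tr T=R\int_{\partial B_R}\{E-(\partial_ru_R)^2\}
\le3(n-1)\Theta_0R^{n-1}+R .
\end{equation}

We need a local form of Modica's bound. Let $v=u_0^{-1}(u_R)$ and
$\chi=|\nabla v|^2-1$. Then $\Delta v=\sqrt2\,u_R\chi$. Where $\chi>0$,
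$$
\Delta\chi-2\sqrt2\,u_R\nabla v\cdot\nabla\chi
=2|D^2v|^2+2(1-u_R^2)|\nabla v|^2\chi\ge c\chi^2 .
$$
Let $\eta$ be a cut-off in a ball of radius $\sqrt R$. At a positive maximum of
$\eta^2\chi$ we get $\eta^2\chi\le C\{\eta\sqrt{1+\chi}\,R^{-1/2}+R^{-1}\}$.
Hence $\chi\le CR^{-1/2}$, and $P=-G\chi\ge-CR^{-1/2}E$, in $B_{R-\sqrt R}$.

Since $\tr T\ge0$, \eqref{tr} now gives
$\Theta(0,R-\sqrt R)\le3\Theta_0+o(1)$. The identity in \eqref{mon} gives
$\rho\,\partial_\rho\Theta\ge-CR^{-1/2}\Theta$. So
$\Theta(0,\rho)\le3\Theta_0+o(1)$ for each fixed $\rho$. A limit $u$ of $u_R$
along a subsequence has all the required properties, since $u(x_0)=0$.
\end{proof}

From now on $u=u(y,z)$ is this solution, and constants may depend on it. We work
in $z\ge0$ and for $y$ large. With $\mathsf J=y^NJ=(y^2-z^2)^{m-1}$, the
equation $\dv T=0$ reads
\begin{equation}\label{cons}
(\mathsf JT_{yy})_y+(\mathsf JT_{yz})_z=E\,\mathsf J_y,\qquad
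(\mathsf JT_{yz})_y+(\mathsf JT_{zz})_z=E\,\mathsf J_z,
\end{equation}
where $T_{yy}=E-u_y^2$, $T_{yz}=-u_yu_z$, and $T_{zz}=P+u_y^2$. For functions of
a large variable $y$, we write $A\preceq B$ if
$A\le C_\varepsilon y^\varepsilon B$ for every $\varepsilon>0$.

\begin{lemma}\label{rough}
After possibly changing the sign of $u$, there is a smooth function $h(y)$ with
$h\to\infty$ and $h',h''\to0$ such that
$$
\varphi:=u-u_0(z)u_0(z-h)
$$
tends to $0$ in $C^1$, uniformly as $y\to\infty$, and
$\int_0^{y/2}\varphi\,\du(z-h)\,dz=0$. Moreover,
\begin{equation}\label{avg}
h\preceq1\qquad\text{and}\qquad
\int_R^{2R}(h'^2+e^{-\kappa h})\,dy\preceq R^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The layers.}
Since $\Theta(0,\cdot)$ is bounded, \eqref{mon} shows that the integral of
$u_r^2+P$ over $\{R<r<2R\}$ is $o(R^{n-1})$. Let
$X=\eta(r/R)\,\omega\,(x^*-\omega x)$, where $\eta\ge0$ belongs to
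$C^\infty_c(0,\infty)$ and $\omega$, $x^*$ are as in section 5. This field is
tangent to spheres, and its components satisfy $X^s/s+X^t/t=-2\eta\omega^2$. As
$u$ depends only on $s$ and $t$,
$$
T:\nabla X=-N\eta\,\omega^2E+O(P+|u_r||\nabla u|).
$$
Hence $\int\eta\,\omega^2E=o(R^{n-1})$. By \eqref{dens}, $|u|\to1$ at infinity
in $\{z\ge\theta y\}$ for every $\theta>0$. By comparison, $1-|u|$ and its
derivatives are exponentially small in $y$ there. We choose the sign so that
$u\to1$ in these regions. Setting
$$
\mathcal K(y)=\int_0^yu_y^2\,dz,\quad
\mathcal V(y)=\int_0^yE\frac{z^2}{y^2}\,dz,\quad
\alpha(R)^2=\frac1R\int_{R/2}^{4R}(\mathcal K+\mathcal V)\,dy,
$$
we conclude that $\alpha(R)\to0$.

We integrate the second identity in \eqref{cons} over $z>z_0$, against a cut-off
in $y$. By the Cauchy-Schwarz inequality and the energy bound,
\begin{equation}\label{mom}
\int_R^{2R}T_{zz}(y,z_0)\,dy\le C\alpha(R)\qquad\text{for }0\le z_0\le R/4 .
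\end{equation}
Thus $P+u_y^2\to0$ uniformly as $y\to\infty$. So every limit of translates of
$u$ in the $(y,z)$ plane is $\pm1$ or a translate of $\pm u_0(z)$. For large $y$,
the zeros of $u(y,\cdot)$ are therefore simple, far apart, and of size $o(y)$.
The number $k$ of positive zeros is then independent of $y$, and
$(2k+1)\Theta_0\le\lim_{\rho\to\infty}\Theta(0,\rho)\le3\Theta_0$. Theorem
\ref{uniq} excludes $k=0$. Hence $k=1$.

The implicit function theorem now provides $h$, at distance $o(1)$ from the
positive zero, with all the stated properties except \eqref{avg}.
Differentiating the orthogonality condition gives $h'^2\le C\mathcal K$.
Clearly $h^2/y^2\le C\mathcal V$. Comparison in balls which do not meet the
nodal set gives
\begin{equation}\label{decay}
1-|u|+|\nabla u|\le C_\varepsilon
e^{-(\kappa-\varepsilon)\min\{z,\,|z-h|\}}\qquad\text{for every }\varepsilon>0 .
\end{equation}

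\smallskip\noindent\emph{Step 2. Decay.}
Let $D(y)=3\sigma/2-\int_0^yJT_{yy}\,dz$, which tends to $0$ by Step 1. The
first identity in \eqref{cons} gives
$$
-yD'=N\int_0^yJ\Big\{u_y^2+\frac{Ez^2}{y^2-z^2}\Big\}dz
\ge(N-o(1))(\mathcal K+\mathcal V).
$$
Here and below, exponentially small terms are absorbed by
$\mathcal V\ge cy^{-2}$. In particular $D\ge0$ and $\alpha(R)^2\le CD(R/2)$.

On each slice, $u$ goes from $0$ to $u(y,h/2)$, which is close to $-1$, and then
to a value exponentially close to $1$. So, by \eqref{decay},
$$
\int_0^y\{u_z^2/2+G(u)\}\,dz\ge\int_0^y\sqrt{2G(u)}\,|u_z|\,dz
\ge3\sigma/2-C_\varepsilon e^{-(\kappa-\varepsilon)h}.
$$
Since $1-J\le Nz^2/(2y^2)$, we get
$2D\le\mathcal K+N\mathcal V+C_\varepsilon e^{-(\kappa-\varepsilon)h}$. Thus, for
$y$ large depending on $\varepsilon$,
\begin{equation}\label{Dineq}
yD'+(2-\varepsilon)D\le C_\varepsilon e^{-(\kappa-\varepsilon)h}.
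\end{equation}
On the other hand, $u_0(z)-|u|\ge c$ for $|z-h|\le1$. We apply Lemma
\ref{growth}, which does not assume stability, with $\rho=R/10$. Together with
\eqref{mom} for $z_0=0$, it gives
$$
\frac1R\int_R^{2R}e^{-(\kappa+\varepsilon)h}\,dy
\le C_\varepsilon\Big\{\frac{D(R/4)^{1/2}}R+\frac1{R^2}\Big\}.
$$
Suppose that $D\preceq y^{-a}$ with $0\le a\le2$. By H\"older's inequality, the
mean of $e^{-(\kappa-\varepsilon)h}$ on $[R,2R]$ is at most
$C_\varepsilon R^{-1-a/2+C\varepsilon}$. Integrating \eqref{Dineq} then yields
$D\preceq y^{-1-a/2}$. Starting from $a=0$ and iterating, we reach
$D\preceq y^{-2}$. Consequently
$\int_R^{2R}(h'^2+h^2/y^2+e^{-\kappa h})\,dy\preceq R^{-1}$, which implies
\eqref{avg}.
\end{proof}

\begin{lemma}\label{fine}
For $y$ large,
$$
h'^2+e^{-\kappa h}+\sup_{0\le z\le y/2}|\varphi|\le C\,\frac{\log y}{y^2}.
$$
\end{lemma}

\begin{proof}
We carry out a reduction to a Toda equation, in the manner of \cite{WW}. Let
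\begin{gather*}
B=h'^2+e^{-\kappa h}+y^{-2},\qquad
\Psi(y)=\sup_{0\le z\le y/2}(|\varphi|+|\nabla\varphi|),\\
\mathcal J=h''+Nh'/y+Nh/y^2 .
\end{gather*}
Write $V=u_0(z-h)$. Recall that
$\Delta=\partial_y^2+\partial_z^2+N(y\partial_y-z\partial_z)/(y^2-z^2)$. Using
$h\preceq1$, a direct computation gives, for $0\le z\le y/2$,
\begin{multline}\label{phi}
\Delta\varphi+f'(u_0V)\varphi=\mathcal Ju_0V_z-h'^2u_0V_{zz}
-2\du V_z(1-u_0V)\\+O(y^{-2}+\varphi^2).
\end{multline}
We multiply by $V_z$ and integrate in $z$. We treat $\varphi_{yy}$ by
differentiating the orthogonality condition twice, and $\varphi_{zz}$ by
integrating by parts. The left-hand side then contributes
$O((|h'|+|h''|+y^{-1}+he^{-\kappa h})\Psi)$. On the right-hand side,
\begin{gather*}
\int u_0V_z^2=\sigma+O(e^{-\kappa h}),\qquad
\int u_0V_{zz}V_z=O(e^{-\kappa h}),\\
2\int\du V_z^2(1-u_0V)=\sigma c_*e^{-\kappa h}+O(he^{-2\kappa h}),
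\end{gather*}
where $\sigma c_*=4\kappa\int_\R e^{-\kappa z}\du^2(1-u_0)\,dz>0$. Therefore
\begin{equation}\label{proj}
|\mathcal J-c_*e^{-\kappa h}|\le Cy^{-2}
+C(B^{1/2}+|h''|+\Psi)(B+\Psi+|\mathcal J|).
\end{equation}
In particular $|\mathcal J|\le CB+o(\Psi)$. The same bound then holds for the
right-hand side of \eqref{phi}.

We claim that, for some $\ell$ and all large $y$,
$$
\Psi(y)\le\frac12\sup_{[y-\ell,y+\ell]}\Psi+\ell\sup_{[y-\ell,y+\ell]}B .
$$
If not, the inequality fails with $\ell=j$ at points $y_j\to\infty$. We
translate $\varphi/\Psi(y_j)$ to a point where the supremum defining
$\Psi(y_j)$ is attained. This point has $z\le y_j/4$, since
$\Psi(y_j)\ge y_j^{-2}$. A subsequence converges in $C^1_{\rm loc}$ to a bounded
$\psi\not\equiv0$, and there are three cases. Either $\Delta\psi=2\psi$ in
$\R^2$; or $\Delta\psi+f'(u_0(z))\psi=0$ in $\R^2$ and $\psi$ is orthogonal to
$\du$; or this last equation holds in $\{z>0\}$ with zero boundary values. The
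first case is impossible by the maximum principle. The other two are
impossible, after odd reflection in the third, because bounded solutions in
$\R^2$ are multiples of $\du$ by the Liouville theorem
\cite[Proposition 2.1]{AC}. This proves the claim. Iterating it,
\begin{equation}\label{Psi}
\Psi(y)+|\mathcal J(y)|\le C\sup_{[y/2,\infty)}B .
\end{equation}

Let $g=|h'|+e^{-\kappa h/2}$, and suppose that $g\preceq y^{-a}$ with
$0\le a<1$. By \eqref{Psi}, $|g'|\preceq y^{-2a}$. By \eqref{avg},
$\int_R^{2R}g^2\preceq R^{-1}$. These two bounds imply
$g\preceq y^{-(2a+1)/3}$. Iterating from $a=0$, we obtain
$B+\Psi+|\mathcal J|+|h''|\preceq y^{-2}$. In the variable $\tau=\log y$,
\eqref{proj} now becomes
\begin{equation}\label{toda}
h_{\tau\tau}+(n-3)h_\tau+Nh=c_*e^{2\tau-\kappa h}+O(1).
\end{equation}

Put $v=\kappa h-2\tau+\log\tau-\log(\kappa c_*/(2N))$. Then
$$
v_{\tau\tau}+(n-3)v_\tau+Nv+2N\tau(1-e^{-v})=O(\log\tau).
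$$
For a small fixed $\gamma>0$, consider
$$
\mathcal L=\frac12v_\tau^2+\gamma vv_\tau+\frac N2v^2+2N\tau(v+e^{-v}-1).
$$
We have $n-3\ge1$ and $v(1-e^{-v})\ge v+e^{-v}-1\ge0$. Differentiating, we find
$\mathcal L_\tau\le-c\mathcal L+C(\log\tau)^2$ for $\tau$ large. Hence
$\mathcal L\le C(\log\tau)^2$. It follows that $v\to0$ and
$|v_\tau|\le C\log\tau$. Thus $B\le Cy^{-2}\log y$, and \eqref{Psi} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The lower bound is given by Theorem \ref{main}. For the upper bound, let
$\epsilon(y)=y^{-2}\log y$. For $i=-1,0,1$, let $\psi_i=\du(z-ih)$ and
$W_i=3(1-u_0(z-ih)^2)$. By Lemma \ref{fine} and symmetry,
$$
-f'(u)\ge2-\sum_iW_i-C\epsilon\qquad\text{for }|z|\le y/4 .
$$
Consider $\mathcal A=-\partial_z^2+2-\sum_iW_i$ on $L^2(\R)$. Since
$\mathcal A\psi_i=-\sum_{j\ne i}W_j\psi_i$, we have
$\|\mathcal A\psi_i\|^2+|\langle\mathcal A\psi_i,\psi_j\rangle|
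\le Ce^{-\kappa h}\le C\epsilon$. For $h$ large, $\mathcal A$ is uniformly
coercive on the orthogonal complement of the $\psi_i$. This follows from the
spectral gap of $-\partial_z^2-f'(u_0)$ and a partition of unity. Let
$\zeta^\perp$ be the component of $\zeta$ in this complement, and let
$a_i=\langle\zeta,\psi_i\rangle$. Then
\begin{equation}\label{gap}
\langle\mathcal A\zeta,\zeta\rangle\ge c\|\zeta^\perp\|^2
-C\epsilon\sum_ia_i^2,\qquad
\|\zeta\|^2\le\|\zeta^\perp\|^2+C\sum_ia_i^2 .
\end{equation}

Fix $y_1$ large. Take $\chi_0^2+\chi_1^2+\chi_2^2=1$ with
$|\nabla\chi_j|\le C/y$, where the supports lie in $\{y<2y_1\}$,
$\{y>y_1,\ |z|<y/4\}$, and $\{y>y_1,\ |z|>y/8\}$ respectively. Then
$$
Q_u(\xi)=\sum_j\tilde Q(\chi_j\xi),\qquad\text{where}\quad
\tilde Q(\xi)=Q_u(\xi)-\sum_j\int|\nabla\chi_j|^2\xi^2 .
$$
The form $\tilde Q$ has finite index in the first region and is nonnegative in
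the third.

In the second region we regard $\zeta=J^{1/2}\chi_1\xi$ as a function on
$\Cc\times\R$. This substitution produces zeroth order terms of size
$O(y^{-2})$. Thus, with norms taken in the variable $z$,
$$
\tilde Q(\chi_1\xi)\ge\int_\Cc\{\langle\mathcal A\zeta,\zeta\rangle
+c\|\nabla_\Cc\zeta\|^2-C\epsilon\|\zeta\|^2\}.
$$
Since $h'^2\le C\epsilon$, we have
$|\nabla_\Cc a_i|^2\le C\|\nabla_\Cc\zeta\|^2+C\epsilon\|\zeta\|^2$. With
\eqref{gap}, this leads to
$$
\tilde Q(\chi_1\xi)\ge c\sum_i\int_\Cc\{|\nabla_\Cc a_i|^2
-C\epsilon\,a_i^2\}.
$$
Finally, we cut $\Cc$ into the annuli $\{2^j<r<2^{j+1}\}$ and impose Neumann
conditions. By scaling and Weyl's law, the $j$-th annulus has at most
$Cj^{(n-1)/2}$ eigenvalues below $Cj4^{-j}$. We conclude that
\[
\ind(u,B_R)\le C+C\sum_{j\le\log_2R}j^{(n-1)/2}\le C(\log R)^{m+1/2}.\qedhere
\]
\end{proof}

\end{document}
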